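\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Stochastic flows with a prescribed one-point motion on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-degenerate diffusion on $\R^d$ with a bounded continuous diffusion matrix and a bounded measurable drift is the one-point motion of a stochastic flow of maps. No modulus of continuity and no monotonicity are required, and jumps may be added. For $d\ge3$, a single discontinuity of a uniformly elliptic diffusion matrix can rule out every flow. We also characterize the diffusions with continuous coefficients that have an order-preserving flow. From dimension two on, the condition is strictly stronger than stochastic monotonicity.
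\end{abstract}

\maketitle

\section{Introduction}

Let $(P_t)_{t\ge0}$ be a Feller semigroup on $\R^d$. It prescribes the motion of a single particle, and leaves open how particles started at different points should move together. Two questions arise.
\begin{itemize}
\item[(a)] Is there a stochastic flow of maps of $\R^d$, with stationary independent increments, under which each point follows a Markov process governed by $(P_t)$? Equivalently, can one define Feller evolutions of $n$ particles, consistently in $n$, so that particles at the same place never separate (see Section \ref{ss:flows})?
\item[(b)] When can such a flow be chosen to preserve the coordinatewise order?
\end{itemize}

For $d=1$, B\'erard and Fr\'enais \cite{BF} proved that every stochastically monotone Feller semigroup has an order-preserving flow. Their construction relies on the total order of the line. In higher dimension, the usual answer to (a) goes through strong solutions of a stochastic differential equation, and requires roughly one derivative of the diffusion matrix. The process itself, however, is well defined as soon as this matrix is continuous and invertible.

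Our main result (Theorem \ref{th:flow}) closes this gap: the answer to (a) is positive for all the diffusions of Stroock and Varadhan, and for their extensions with jumps. Theorem \ref{th:noflow} shows that continuity cannot be dropped, even at one point. Theorem \ref{th:order} answers (b) for diffusions. We fix the definitions before stating these results.

\subsection{Generators}\label{ss:gen}

We consider operators $Lf=\frac12\tr(a\nabla^2f)+Jf$, where
\[
Jf(x)=b(x)\cdot\nabla f(x)+\int_{\R^d\setminus\{0\}}\Big(f(x+u)-f(x)-\frac{u\cdot\nabla f(x)}{1+|u|^2}\Big)\nu(x,du),
\]
under the following hypothesis.
\begin{itemize}
\item[(H)] The matrix $a(x)$ is symmetric and positive definite for each $x$, and $a$ is bounded and continuous. The drift $b$ is bounded and Borel. For every Borel set $B$, the function $x\mapsto\int_B\frac{|u|^2}{1+|u|^2}\nu(x,du)$ is bounded and continuous.
\end{itemize}
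Under (H), the martingale problem for $L$ has a unique c\`adl\`ag solution from each starting point. This is due to Stroock and Varadhan \cite{SV} for $\nu=0$ and to Stroock \cite{Str} in general; see also \cite[Theorem 8.3.3]{EK}. Since the coefficients are bounded, the test functions may be taken in $C_c^\infty$ or in $C_b^2$ indifferently. We write $(P_t)$ for the resulting semigroup. A Markov semigroup is \emph{Feller} if it acts on $C_0$ and is strongly continuous there. Under (H) this always holds when $\nu=0$.

\subsection{Consistent families and flows}\label{ss:flows}

Coordinates are written as subscripts, and a configuration of $n$ points as $\bx=(x^1,\dots,x^n)$. We say that $(P_t)$ \emph{has a flow} if there are Feller semigroups $(P^{(n)}_t)$ on $(\R^d)^n$, $n\ge1$, with $P_t^{(1)}=P_t$, which are consistent in the following sense. For every map $\pi(\bx)=(x^{i_1},\dots,x^{i_k})$, the image of $P_t^{(n)}(\bx,\cdot)$ under $\pi$ is $P_t^{(k)}(\pi(\bx),\cdot)$. Indices may be repeated, so $P^{(2)}_t$ preserves the diagonal. This is a consistent extension in the terminology of \cite{BF}.

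By Le Jan and Raimond \cite[Section 1]{LR04}, such families correspond to stochastic flows of measurable maps $(\varphi_{s,t})_{s\le t}$. These have stationary independent increments, are continuous in probability, and satisfy $\varphi_{s,u}(x)=\varphi_{t,u}(\varphi_{s,t}(x))$ almost surely. The law of $(\varphi_{0,t}(x^i))_{i\le n}$ is $P_t^{(n)}(\bx,\cdot)$.

\subsection{Order}

We write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\vee y$, $x\wedge y$ for the coordinatewise maximum and minimum. The semigroup is \emph{stochastically monotone} if each $P_t$ preserves the bounded non-decreasing Borel functions. A flow is \emph{order-preserving} if $P_t^{(2)}((x,y),\cdot)$ is carried by $\{(x',y'):x'\le y'\}$ whenever $x\le y$.

\subsection{Statement of the main results}

\begin{theorem}\label{th:flow}
Let $d\ge1$. Assume that {\rm(H)} holds and that $(P_t)$ is Feller. Then $(P_t)$ has a flow. It can be chosen so that, for every $x\in\R^d$ and $t>0$,
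\[
\lim_{y\to x}\P\big(\varphi_{0,t}(y)=\varphi_{0,t}(x)\big)=1 .
\]
\end{theorem}

\begin{theorem}\label{th:noflow}
Let $d\ge3$. There is a function $f:\R^d\to(0,\infty)$, bounded, bounded away from zero and $C^\infty$ outside the origin, such that the diffusion with generator $\frac12f^2\Delta$ is Feller and has no flow. In fact, no Feller semigroup on $(\R^d)^2$ whose two marginals are this diffusion preserves the diagonal.
\end{theorem}

\begin{theorem}\label{th:order}
Assume {\rm(H)}, with $\nu=0$ and $b$ continuous. The following are equivalent.
\begin{itemize}
\item[(i)] For every finite set of starting points, the corresponding diffusions $X^x$ can be defined on one probability space so that $x\le y$ implies $X^x(t)\le X^y(t)$ for all $t$.
\item[(ii)] $(P_t)$ has an order-preserving flow.
\item[(iii)] Each $b_i$ is non-decreasing in $x_j$ for $j\ne i$, and there are a real Hilbert space $\mathcal H$ and maps $e_1,\dots,e_d:\R\to\mathcal H$ such that
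\[
a_{ij}(x)=\langle e_i(x_i),e_j(x_j)\rangle\qquad\text{for all }i,j\text{ and }x .
\]
\end{itemize}
\end{theorem}

No joint Markov property is assumed in (i), and no regularity of the $e_i$ in (iii).

\begin{corollary}\label{c:plane}
For every $r\in(0,1)$ there is $\rho\in C_c^\infty(\R^2)$ with $|\rho|\le r$ such that the diffusion with generator $\frac12\Delta+\rho\,\partial_1\partial_2$ is stochastically monotone but does not satisfy {\rm(i)}.
\end{corollary}

\subsection{Discussion}

In discrete time, every Markov chain on a Polish space is obtained by iterating independent random measurable maps, and the issue is the regularity of these maps \cite{Kif,JKR}. In continuous time, existence is already an issue. Strong solutions give flows for Lipschitz coefficients \cite{Kun}, and for non-degenerate Sobolev coefficients \cite{Zha}; see \cite{Kry,BK} for strong solutions at critical regularity. With a continuous non-degenerate coefficient, an equation may have no strong solution \cite{Bar}. For rough covariances, the general constructions give flows of kernels, which may split mass \cite{LR02}, or flows of maps that need not be measurable \cite{Dar}.

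The other classical source of flows is coalescence. On the line it goes back to Arratia \cite{Arr} and Harris \cite{Har}, and Le Jan and Raimond \cite{LR04} use it for flows whose two-point motion hits the diagonal. Independent Brownian particles do not meet when $d\ge2$, and the isotropic examples of \cite{LR02,LR04} need $d\le3$. Couplings by reflection \cite{LinR,PW} make two particles meet in any dimension, but they do not provide a consistent rule for three. We know of no earlier result that answers (a) for all uniformly elliptic H\"older continuous $a$ in some dimension $d\ge2$. For $d=1$, Theorem \ref{th:flow} covers processes with jumps which are not monotone, and to which \cite{BF} does not apply.

The idea behind Theorem \ref{th:flow} is to make particles meet on hyperplanes, which a non-degenerate process hits in any dimension. We set aside a small part of the variance and use it for a noise whose correlation length shrinks to zero on a hyperplane. As two nearby particles approach the hyperplane, this noise contracts their difference faster than their distance to it. They therefore hit it at the same time and place. The mechanism survives any small perturbation of the covariance, however irregular, which is why continuity of $a$ suffices. A dense family of such hyperplanes gives the Feller property.

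Several ingredients are borrowed. Merging particles when they meet is as in \cite{Har,LR04}. Deducing the continuity of $P^{(n)}_t$ from the $2n$-point motion, and the compactness argument of Section \ref{s:order}, follow \cite{BF}. Lyapunov functions with a small degree of homogeneity are classical in stabilization by noise \cite{Kha}. The kernels \eqref{e:c} are the non-stationary Gaussian covariances of spatial statistics \cite{PS}. The example in Theorem \ref{th:noflow} is in the spirit of the non-Brownian filtrations of \cite{DFST,ES}, where widely separated scales prevent two copies of a process from staying close; \cite{ES} also uses a time change.

Question (b) is the problem of monotonicity equivalence, studied on finite posets in \cite{FM} and, in continuous time, in \cite{DLM,Mac}. A diffusion whose coefficients are smooth and bounded with bounded derivatives is stochastically monotone if and only if $a_{ij}$ depends only on $(x_i,x_j)$ and $b_i$ is non-decreasing in $x_j$ for $j\ne i$ \cite{HP,CW}. Theorem \ref{th:order} identifies what must be added. For the planar operators of Corollary \ref{c:plane}, it says that $\rho$ is, on every finite grid, a quantum correlation matrix in the sense of Tsirelson \cite{Tsi}. In particular, the theorem of \cite{BF} does not extend to $\R^2$.

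The flow of Theorem \ref{th:flow} depends on many choices, and we do not claim that it is canonical. We leave open question (a) for discontinuous uniformly elliptic matrices in dimension two.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains the general results on coalescence that we need. Theorems \ref{th:flow} and \ref{th:noflow} are proved in Sections \ref{s:flow} and \ref{s:noflow}. Theorem \ref{th:order} and its corollary are proved in Section \ref{s:order}.

\section{Coalescence-related results}\label{s:prelim}

We first reduce Theorem \ref{th:flow} to an estimate on two particles. We then check that drift and jumps are negligible at small scales, and construct the Lyapunov function that forces particles to meet. Hypothesis (H) is in force in this section and the next.

\subsection{Coalescing $n$-point motions}

Call $\Gamma:\R^d\times\R^d\to\R^{d\times d}$ an \emph{admissible covariance} if $\Gamma(x,x)=a(x)$, $\Gamma(y,x)=\Gamma(x,y)^{T}$, $\Gamma$ is continuous on $\{x\neq y\}$, and the block matrix $(\Gamma(x^i,x^j))_{i,j\le n}$ is positive definite whenever $x^1,\dots,x^n$ are distinct. Such a $\Gamma$ is bounded. For $F\in C_b^2((\R^d)^n)$, set
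\[
L^{(n)}F(\bx)=\frac12\sum_{i,j=1}^n\sum_{p,q=1}^d\Gamma_{pq}(x^i,x^j)\,\partial_{x^i_p}\partial_{x^j_q}F(\bx)+\sum_{z\in\{x^1,\dots,x^n\}}JF_z(z).
\]
Here $F_z(u)$ is the value of $F$ when all the points of $\bx$ that are equal to $z$ are moved to $u$. Thus particles at the same place jump together, and particles at different places jump separately. An \emph{$n$-point motion} is a c\`adl\`ag solution of the martingale problem for $L^{(n)}$ in which two particles that are equal at some time remain equal afterwards. We denote by $T$ the meeting time of a two-point motion.

\begin{proposition}\label{p:npoint}
Let $\Gamma$ be admissible. From each starting configuration there is an $n$-point motion, unique in law. If $(P_t)$ is Feller and
\begin{equation}\label{e:meet}
\lim_{y\to x}\P_{x,y}(T>t)=0\qquad\text{for all }x\in\R^d,\ t>0,
\end{equation}
then the transition laws of these motions define a flow for $(P_t)$.
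\end{proposition}

\begin{proof}
We prove existence, uniqueness and measurable dependence on the starting point by induction on $n$. For $n=1$ this is the result recalled in Section \ref{ss:gen}, together with \cite[Theorem 4.4.6]{EK}. Repeated points may be discarded, so assume that $g(\bx)=\min_{i\ne j}|x^i-x^j|$ is positive at time $0$.

Let $\chi_l:\R_+\to[0,1]$ be continuous, zero near $0$ and equal to $1$ on $[1/l,\infty)$. Multiply the blocks $\Gamma(x^i,x^j)$, $i\ne j$, by $\chi_l(g(\bx))$, and let $J$ act on each particle separately. The resulting operator satisfies (H) on $\R^{nd}$, and agrees with $L^{(n)}$ on $\{g\ge1/l\}$. By localization \cite[Theorem 4.6.1]{EK}, the motion exists and is unique up to the exit time $\tau_l$ from $\{g>1/l\}$. Concatenation defines it up to $\tau=\lim_l\tau_l$.

The coefficients are bounded, so on $\{\tau<\infty\}$ the path has a left limit at $\tau$, and its positions at the times $\tau_l$ converge to a configuration with $g=0$. Take this configuration as the position at time $\tau$. The martingale property is preserved, by bounded convergence. The choice is forced, because every solution is quasi-left-continuous \cite[Theorem 4.3.12]{EK}. At time $\tau$ there are fewer distinct particles, and the induction hypothesis provides the unique continuation.

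Let $P_t^{(n)}(\bx,\cdot)$ be the law at time $t$. For every map $\pi$ as in Section \ref{ss:flows} we have $L^{(n)}(F\circ\pi)=(L^{(k)}F)\circ\pi$, so uniqueness gives consistency. Conditionally on its past, an $n$-point motion continues as an $n$-point motion, so uniqueness also gives the semigroup property. Using the $2n$-point motion from $(\bx,\by)$, we get
\[
|P_t^{(n)}F(\bx)-P_t^{(n)}F(\by)|\le2\|F\|_\infty\sum_{i=1}^n\P_{x^i,y^i}(T>t).
\]
By \eqref{e:meet}, $P_t^{(n)}F$ is continuous for $F\in C_0$. It vanishes at infinity, since $P_t^{(n)}(\bx,K^n)\le\min_iP_t(x^i,K)$ for compact $K$. Right-continuity of paths gives $P_t^{(n)}F\to F$ pointwise as $t\to0$. For a Markov semigroup acting on $C_0$, this implies strong continuity.
\end{proof}

\subsection{Drift and jumps at small scales}

\begin{lemma}\label{l:lower}
For each compact $K\subset\R^d$ there is a function $\omega_K$, with $\omega_K(\ell)\to0$ as $\ell\to0$, such that the following holds. Let $x\in K$, $\ell\le1$, and suppose that for all $u\in\R^d$,
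\[
|\nabla f(x)|\le A\ell,\qquad|f(x+u)-f(x)|\le A\ell^2,\qquad|f(x+u)-f(x)-u\cdot\nabla f(x)|\le A|u|^2 .
\]
Then $|Jf(x)|\le A\,\omega_K(\ell)$.
\end{lemma}

\begin{proof}
The integrand in $Jf(x)$ is bounded both by $2A|u|^2$ and by $2A\ell$. Hence
\[
|Jf(x)|\le A\ell\|b\|_\infty+2A\int\min(|u|^2,\ell)\,\nu(x,du).
\]
By (H), the last integral is continuous in $x$, and it decreases to $0$ with $\ell$. Dini's theorem concludes.
\end{proof}

\subsection{A Lyapunov function}

The next lemma says that independent multiplicative noises on the coordinates contract a vector, and that this tolerates a small isotropic noise.

\begin{lemma}\label{l:phi}
There are $c_0,\eps_0>0$ and a positive function $\phi\in C^\infty(\R^d\setminus\{0\})$, homogeneous of degree $1/2$, such that $\sum_i\beta_i\,\partial_i^2\phi(\zeta)\le-c_0\phi(\zeta)$ whenever $\zeta\ne0$ and
\begin{equation}\label{e:beta}
\tfrac13\zeta_i^2\le\beta_i\le2\zeta_i^2+\eps_0|\zeta|^2,\qquad1\le i\le d.
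\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=\sum_jQ_j^{1/4}$, with $Q_j=\zeta_j^2+s^2|\zeta|^2$ and $0<s^2\le1/(4d)$. By homogeneity we may assume $|\zeta|=1$. Then
\[
\partial_i^2Q_j^{1/4}\le\tfrac12s^2Q_j^{-3/4}\le\sqrt s\quad(i\ne j),\qquad
\partial_j^2Q_j^{1/4}\le\tfrac12(1+s^2)Q_j^{-7/4}\big(s^2-\tfrac12\zeta_j^2\big).
\]
Suppose first that \eqref{e:beta} holds with $\eps_0=0$. The term $\beta_j\partial_j^2Q_j^{1/4}$ is non-positive unless $\zeta_j^2\le2s^2$, in which case it is at most $4\sqrt s$. For an index with $\zeta_j^2\ge1/d$, it is at most $-c$, where $c>0$ depends only on $d$. The whole sum is therefore at most $-c/2$ if $s$ is small. Fix such an $s$. Since $\phi$ and its Hessian are bounded on the unit sphere, the lemma follows for small $\eps_0$ and $c_0$.
\end{proof}

From now on, set
\[
A_1=\sup_xa_{11}(x),\qquad\Lambda=\max(1,A_1/c_0).
\]
Write $w=(h,\zeta)\in\R\times\R^d$. Later, $h$ will be the height of a pair of particles above a hyperplane, and $\zeta$ their rescaled difference. For $\lambda\in(0,A_1]$ and $w\ne0$, let $\mathcal M_\lambda(w)$ be the set of matrices $\diag(A,B_1,\dots,B_d)$ such that
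\begin{itemize}
\item $\lambda\le A\le A_1$ and $0\le B_i\le2$;
\item if $|h|>\sqrt\Lambda\,|\zeta|$, then the numbers $\beta_i=h^2B_i/\Lambda$ satisfy \eqref{e:beta}.
\end{itemize}
Thus contraction is required only in a cone around the axis $\{\zeta=0\}$.

\begin{proposition}\label{p:U}
For each $\lambda\in(0,A_1]$ there are $p\in(0,1)$, $\eta>0$ and a positive function $U\in C^\infty(\R^{1+d}\setminus\{0\})$, homogeneous of degree $p$, such that
\[
\tr\big(M\nabla^2U(w)\big)\le-\eta|w|^{p-2}
\]
for all $w\ne0$ and all symmetric $M$ within distance $\eta$ of $\mathcal M_\lambda(w)$ in operator norm.
\end{proposition}

\begin{proof}
By homogeneity we work on $|w|=1$. It suffices to obtain a uniform negative bound for $M\in\mathcal M_\lambda(w)$, since we can then decrease $\eta$. Write $M[f]=\tr(M\nabla^2f)$ and $M(f)=\nabla f\cdot M\nabla f$. The constants $c,C>0$ below do not depend on $w$ or $M$.

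Let $\psi$ be smooth, even and positive, with $\psi''(0)<0$, $\psi'<0$ on $(0,\infty)$, and $\psi(t)=|t|^{-1/2}$ for $|t|\ge1$. Put $t=h/\phi(\zeta)^2$ and $g(w)=\psi(t)$, with $|t|=\infty$ and $g=0$ on the axis. The function $g$ is homogeneous of degree $0$, continuous outside the origin, and smooth outside the axis.

\emph{Near the axis.} Choose $t_1\ge1$ so large that $|t|\ge t_1$ implies both $|h|>\sqrt\Lambda|\zeta|$ and
\begin{equation}\label{e:log}
M[\log|w|]\le A(1-2h^2)+\sum_iB_i\le-\lambda/2 .
\end{equation}
This is possible because $B_i\le C|\zeta|^2$ in the cone. For $t_1\le|t|<\infty$ we have $g=\phi(\zeta)|h|^{-1/2}$. Lemma \ref{l:phi}, and the bound $|\nabla\phi|\le C\phi/|\zeta|$, give
\begin{equation}\label{e:g}
M[g]\le\big(\tfrac34A_1-c_0\Lambda\big)\frac g{h^2}\le0,\qquad M(g)\le Cg^2 .
\end{equation}

\emph{Away from the axis.} The set $\{|w|=1,\ |t|\le t_1\}$ is compact, and $g$ is smooth near it. At $h=0$, the only non-zero entry of $\nabla^2g$ is $\partial_h^2g=\psi''(0)\phi^{-4}$. Hence there is $t_0\in(0,t_1)$ such that $M[g]\le-c$ for $|t|\le t_0$. For $t_0\le|t|\le t_1$, we have $M(g)\ge\lambda(\partial_hg)^2\ge c$. So for $\gamma$ large enough,
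\begin{equation}\label{e:away}
M[g]-\gamma M(g)\le-c\qquad\text{when }|t|\le t_1 .
\end{equation}

\emph{Gluing.} Let $\chi$ be smooth and non-decreasing, zero on $(-\infty,1/2]$ and equal to $1$ on $[1,\infty)$. For $K>0$ and $0<\delta<\psi(t_1)$, define
\[
F(s)=K\int_0^se^{-\gamma r}\chi(r/\delta)\,dr,\qquad V=\log|w|+F(g).
\]
Since $F$ vanishes near $0$, $V$ is smooth outside the origin. Off the axis, $M[F(g)]=F'(g)M[g]+F''(g)M(g)$. By \eqref{e:away}, we can choose $K$, independently of $\delta$, so that $M[V]\le-1$ for $|t|\le t_1$. Moreover $F'\ge0$ and $s^2F''(s)\le CK\delta$. By \eqref{e:log} and \eqref{e:g}, we can then choose $\delta$ so that $M[V]\le-\lambda/4$ for $|t|\ge t_1$.

Finally, $U=e^{pV}$ is homogeneous of degree $p$, and $M[U]=pU\,(M[V]+pM(V))$. As $M(V)$ is bounded, this is uniformly negative for small $p$.
\end{proof}

\section{Proof of Theorem \ref{th:flow}}\label{s:flow}

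In view of Proposition \ref{p:npoint}, we need an admissible covariance that satisfies \eqref{e:meet}. We define it in Section \ref{ss:cov} in terms of two sequences, which are chosen in Section \ref{ss:param}. The estimate on the meeting time is proved in Section \ref{ss:two}.

\subsection{The covariance}\label{ss:cov}

Fix a $1$-Lipschitz function $m:\R^d\to(0,1]$ such that $a\ge2m^2I$. One may take $m(x)=\inf_y(\mu(y)+|x-y|)$, where $\mu^2$ is the minimum of $1$ and half the least eigenvalue of $a$.

Let $(v_k)_{k\ge1}$ be positive and decreasing, with sum $v\le1$. Let $(\ell_k)_{k\ge1}$ be a strictly decreasing sequence in $\{2^{-j}:j\ge1\}$. Define
\[
H_1=\ell_1\Z,\qquad H_k=\ell_k\Z\setminus\ell_{k-1}\Z,\qquad\delta_k(x)=\dist(x_1,H_k),\qquad\rho_k=m\,\delta_k .
\]
The sets $H_1,\dots,H_k$ form a partition of $\ell_k\Z$. Since $\delta_k\le1$, the function $\rho_k$ is $2$-Lipschitz. For $x\ne y$, write $z=y-x$ and $\Sigma_k=\rho_k(x)^2+\rho_k(y)^2$, and set
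\begin{equation}\label{e:c}
c_{k,i}(x,y)=\Big(\frac{2\rho_k(x)\rho_k(y)}{\Sigma_k}\Big)^{d/2}\exp\Big(-\frac{|z|^2+\Lambda z_i^2/v_k}{\Sigma_k}\Big),
\end{equation}
with $c_{k,i}=0$ if $\Sigma_k=0$. Let $\sigma$ be the positive definite square root of $a-vm^2I$. We put $\Gamma(x,x)=a(x)$ and, for $x\ne y$,
\begin{equation}\label{e:Gamma}
\Gamma(x,y)=e^{-|z|^2}\sigma(x)\sigma(y)+m(x)m(y)\sum_{k\ge1}v_k\diag\big(c_{k,1}(x,y),\dots,c_{k,d}(x,y)\big).
\end{equation}

The diffusion matrix of the difference of two distinct particles is
\[
D(x,y)=a(x)+a(y)-\Gamma(x,y)-\Gamma(y,x)=D_0+\sum_{k\ge1}D_k,
\]
where, for $k\ge1$,
\[
D_k=v_k\diag\Big((m(x)-m(y))^2+2m(x)m(y)(1-c_{k,i})\Big)_{1\le i\le d}.
\]
The term $D_0$ comes from $\sigma$. It extends continuously by $0$ to the diagonal, and does not depend on $(\ell_k)$.

\begin{lemma}\label{l:cov}
The covariance $\Gamma$ is admissible. For $k\ge1$ and $x\ne y$,
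\begin{gather}
1-\exp\Big(-\frac{\Lambda z_i^2}{v_k\Sigma_k}\Big)\le1-c_{k,i}\le\frac{\Lambda z_i^2/v_k+5d|z|^2}{\Sigma_k}\qquad\text{if }\Sigma_k>0,\label{e:1-c}\\
\tr D_k\le\min\Big(2dv_k,\ \frac{7d^2\Lambda|z|^2}{\delta_k(x)\delta_k(y)}\Big).\label{e:trD}
\end{gather}
\end{lemma}

\begin{proof}
Let $q(u)=|u|^2+\Lambda u_i^2/v_k$. To $x$, associate the function $u\mapsto\exp(-q(u-x)/\rho_k(x)^2)$ normalized in $L^2(\R^d)$, or the zero function if $\rho_k(x)=0$. A Gaussian integral shows that $c_{k,i}(x,y)$ is the scalar product of the functions associated with $x$ and $y$. So, for distinct points, the matrix with off-diagonal entries $c_{k,i}$ and diagonal entries $1$ is positive semi-definite. The first term of \eqref{e:Gamma}, with diagonal blocks $\sigma^2$, is positive definite, because the Gaussian kernel is and $\sigma$ is invertible. The diagonal blocks add up to $a$.

Each $c_{k,i}$ is continuous on $\{x\neq y\}$. Indeed, its first factor tends to $0$ where exactly one of $\rho_k(x),\rho_k(y)$ vanishes, and its second factor tends to $0$ where both do. The series converges uniformly, so $\Gamma$ is admissible.

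We have $1-2\rho_k(x)\rho_k(y)/\Sigma_k\le4|z|^2/\Sigma_k$, and $1-s^{d/2}\le d(1-s)$ on $[0,1]$. This gives \eqref{e:1-c}. Then \eqref{e:trD} follows from $c_{k,i}\ge0$ and $\Sigma_k\ge2m(x)m(y)\delta_k(x)\delta_k(y)$.
\end{proof}

\subsection{Choice of the parameters}\label{ss:param}

For each $k\ge1$ we choose the following objects, in this order. They depend on $k$, but on neither of the two sequences.
\begin{itemize}
\item $\lambda=\frac12\min_{|x|\le k}m(x)^2$, and $U,p,\eta$ given by Proposition \ref{p:U}. We write $u_-$ and $u_+$ for the minimum and maximum of $U$ on the unit sphere.
\item $\theta\in(0,1/4]$ such that $28d^2\Lambda k\theta^2\le\eta/3$.
\item $\eps\in(0,\theta/4]$ such that $u_+(2\eps)^p\le u_-\theta^p/k$.
\item A smooth $1$-periodic function $f$ on $\R$ such that $f''=-1$ at distance at least $\eps$ from $\Z$, and $N=k\,(2\|f\|_\infty/\lambda+4u_+/\eta)$.
\item $\kappa=\kappa_k\in(0,1]$ such that
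\begin{equation}\label{e:kappa}
d\kappa/\lambda\le\eta/3,\qquad\kappa\,(1+3dN)\exp(14d^2\Lambda kN/\eps^2)\le\eps^2\lambda/k .
\end{equation}
\end{itemize}
Now set $v_1=\min(1/2,\eps_0/(10d))$ and $v_{k+1}=\kappa_kv_k/2$. Then $v\le1$, and by \eqref{e:trD},
\begin{equation}\label{e:tail}
\sum_{i>k}\tr D_i\le2d\kappa_kv_k .
\end{equation}
Only the sequence $(\ell_k)$ remains free.

\subsection{The two-point estimate}\label{ss:two}

\begin{proposition}\label{p:two}
For each $k$ there is $\ell_k^*>0$, independent of the sequence $(\ell_i)$, such that if $\ell_k\le\ell_k^*$, then
\[
\P_{x,y}(T>1/k)\le4/k\qquad\text{whenever }|x|\le k\text{ and }|y-x|^2\le\kappa_kv_k\ell_k^2 .
\]
\end{proposition}

\begin{proof}
Fix $k$ and write $\ell=\ell_k$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\ell$, uniformly in the other $\ell_i$, in the starting points, and in the positions under consideration. It may depend on $k$ and $(v_i)$. We take $\ell$ small enough for the finitely many requirements below, starting with $N\ell^2\le1/k$.

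Let $(X,Y)$ be the two-point motion, $Z=Y-X$, $m_0=m(x)$ and $r=\eps\ell\sqrt{\lambda v_k}$. Note that $m_0^2\ge2\lambda$ and $|y-x|<r\le\eps\ell/2$. Define
\begin{gather*}
T_0=N\ell^2\wedge\inf\{t:|X(t)-x|\ge\sqrt\ell\},\\
T_1=\inf\{t:\dist(X_1(t),\ell\Z)\le\eps\ell\},\qquad T_2=\inf\{t:|Z(t)|\ge r\}.
\end{gather*}
A smooth cutoff function at scale $\sqrt\ell$ has generator $O(1/\ell)$. Dynkin's formula then gives $\P(T_0<N\ell^2)=O(N\ell)$, so for small $\ell$,
\begin{equation}\label{e:b0}
\P(T_0<N\ell^2)\le1/k .
\end{equation}

\emph{Step 1: a hyperplane is approached quickly.} Before $T_0\wedge T_1$, Lemma \ref{l:lower} shows that the generator applied to $\ell^2f(X_1/\ell)$ equals $-a_{11}(X)/2+o(1)$, which is at most $-\lambda$. Hence
\begin{equation}\label{e:time1}
\E(T_0\wedge T_1)\le2\|f\|_\infty\ell^2/\lambda .
\end{equation}

\emph{Step 2: the particles stay close meanwhile.} Let $G(z)=r^2G_1(z/r)$, where $G_1\in C_b^2$ equals $|z|^2$ on the unit ball and is at least $1$ outside. Before $T_0\wedge T_1\wedge T_2$ we have $\delta_i(X)\delta_i(Y)\ge(\eps\ell)^2/2$ for all $i\le k$. By \eqref{e:trD}, \eqref{e:tail} and Lemma \ref{l:lower}, the generator applied to $G(Z)$ is then, for $Z\ne0$,
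\[
\tr D+o(1)\le\frac{14d^2\Lambda k}{(\eps\ell)^2}\,G(Z)+3d\kappa v_k .
\]
For $Z=0$ it vanishes. Gronwall's lemma gives
\[
r^2\,\P(T_2\le T_0\wedge T_1)\le\kappa v_k\ell^2(1+3dN)\exp(14d^2\Lambda kN/\eps^2),
\]
and so, by \eqref{e:kappa},
\begin{equation}\label{e:b2}
\P(T_2\le T_0\wedge T_1)\le1/k .
\end{equation}

\emph{Step 3: the covariance near the hyperplane.} Let $\mathcal E=\{T_1<T_0\wedge T_2\wedge T\}$. On this event there are $j\le k$ and $s\in H_j$ with $|X_1(T_1)-s|\le\eps\ell$. We condition on the past at $T_1$, so that $j$ and $s$ are fixed, and put
\[
w=(h,\zeta),\qquad h=\frac{X_1+Y_1}2-s,\qquad\zeta=\frac Z{m_0\sqrt{v_j}} .
\]
Since $v_j\ge v_k$, we have $|w(T_1)|\le2\eps\ell$. Let $T_3$ be the first time after $T_1$ at which $|w|\ge\theta\ell$. We claim that on $[T_1,T_0\wedge T_3\wedge T)$, the diffusion matrix $M$ of $w$ is within distance $\eta$ of $\mathcal M_\lambda(w)$.

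On this interval, $m(X)$ and $m(Y)$ equal $m_0(1+o(1))$, and $D_0=o(1)$. Also $X_1$ and $Y_1$ are within $\ell/2$ of $s$. Consequently $\delta_j(X)=|X_1-s|$ and $\delta_j(Y)=|Y_1-s|$, while $\delta_i(X),\delta_i(Y)\ge\ell/2$ for $i\le k$, $i\ne j$. We examine the three blocks of $M$.

The entry of $h$ is $A=\frac12(a_{11}(X)+a_{11}(Y))-\frac14D_{11}$. Since $0\le D_{11}\le m(X)^2+m(Y)^2+o(1)$ and $a_{11}\ge2m^2$, it lies in $[\lambda,A_1]$.

The mixed entries are
\[
\frac{\big(a(Y)-a(X)+\Gamma(X,Y)-\Gamma(Y,X)\big)_{1i}}{2m_0\sqrt{v_j}}.
\]
The series in \eqref{e:Gamma} is symmetric in $(x,y)$ and cancels here. By continuity of $a$ and $\sigma$, these entries are $o(1)$.

The block of $\zeta$ is $D/(m_0^2v_j)$. Put $B_i=2(1-c_{j,i}(X,Y))\in[0,2]$. Then $D_j/(m_0^2v_j)=\diag(B_i)+o(1)$. By \eqref{e:trD} and \eqref{e:tail}, the other terms of $D$ contribute a matrix of norm at most
\[
o(1)+28d^2\Lambda k\theta^2+d\kappa/\lambda\le o(1)+2\eta/3 .
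\]

It remains to check the cone condition. If $|h|>\sqrt\Lambda|\zeta|$, then $\delta_j(X)^2+\delta_j(Y)^2=2h^2+Z_1^2/2$ lies in $[2h^2,5h^2/2]$. Hence $m_0^2h^2\le\Sigma_j\le3m_0^2h^2$. By \eqref{e:1-c}, and since $1-e^{-u}\ge u/2$ on $[0,1]$,
\[
\frac{\Lambda\zeta_i^2}{3h^2}\le B_i\le\frac{2\Lambda\zeta_i^2+10dv_j|\zeta|^2}{h^2}.
\]
As $10dv_j\le\eps_0$ and $\Lambda\ge1$, this gives \eqref{e:beta}, and the claim is proved.

\emph{Step 4: coalescence.} Let $\widetilde U=\min(U,u_+\ell^p)$, which equals $U$ for $|w|\le\ell$. If $0<|w|<\theta\ell$, then for all $u\in\R^{1+d}$,
\[
|\widetilde U(w+u)-\widetilde U(w)-u\cdot\nabla U(w)|\le C|w|^{p-2}|u|^2 .
\]
This is Taylor's formula for $|u|\le|w|/2$, and follows from $0\le\widetilde U\le u_+|\cdot|^p$ otherwise. Moreover $|\nabla U(w)|\le C|w|^{p-2}\ell$ and $\|\widetilde U\|_\infty\le C|w|^{p-2}\ell^2$. The map $(X,Y)\mapsto w$ is affine, with a Lipschitz constant bounded independently of $\ell$. By Lemma \ref{l:lower}, drift and jumps therefore contribute $o(1)|w|^{p-2}$ to the generator applied to $\widetilde U(w)$. By Step 3 and Proposition \ref{p:U}, on $[T_1,T_0\wedge T_3\wedge T)$ this generator is at most
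\[
-\tfrac14\eta|w|^{p-2}\le-\tfrac14\eta\,\ell^{p-2}.
\]

Apply Dynkin's formula on this interval, stopping also when $|Z|\le1/n$. This is legitimate because $\widetilde U$ is bounded, and smooth near the closure of the region visited before stopping. The additional stopping times increase to $T$, by the proof of Proposition \ref{p:npoint}. We have $\widetilde U(w(T_1))\le u_+(2\eps\ell)^p$, and $\widetilde U\ge u_-(\theta\ell)^p$ for $|w|\ge\theta\ell$. Letting $n\to\infty$, we obtain
\begin{equation}\label{e:b3}
\P(\mathcal E,\ T_3\le T_0,\ T_3<T)\le1/k,\qquad
\E\big[\mathbf 1_{\mathcal E}\,(T_0\wedge T_3\wedge T-T_1)\big]\le4u_+\ell^2/\eta .
\end{equation}

Let $S=T_0\wedge T_3\wedge T$ on $\mathcal E$, and $S=T_0\wedge T_1\wedge T_2$ otherwise. By \eqref{e:time1} and \eqref{e:b3}, $\E S\le N\ell^2/k$, so $\P(S=N\ell^2)\le1/k$. Suppose that $T>N\ell^2$, $T_0=N\ell^2$ and $S<N\ell^2$. Then either $T_2\le T_0\wedge T_1$, or the event in \eqref{e:b3} occurs. Together with \eqref{e:b0} and \eqref{e:b2}, this gives $\P(T>N\ell^2)\le4/k$.
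\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}]
Choose $\ell_k\le\ell_k^*$ for all $k$. Given $x$ and $t>0$, Proposition \ref{p:two} gives $\limsup_{y\to x}\P_{x,y}(T>t)\le4/k$ for every $k\ge\max(|x|,1/t)$. So \eqref{e:meet} holds. Proposition \ref{p:npoint} provides the flow, and \eqref{e:meet} is the last assertion of the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:noflow}}\label{s:noflow}

We cut a punctured neighbourhood of the origin into small cubes, and let $f$ oscillate in each cube at its own scale. Two particles in different cubes then accumulate most of their quadratic variation at different times. However they are coupled, they are nearly uncorrelated, and in dimension $d\ge3$ they move apart.

Let $f$ be bounded, bounded away from zero and continuous outside the origin. The diffusion with generator $\frac12f^2\Delta$ started at $x$ is $x+W(A^x(t))$, where $W$ is a Brownian motion and $A^x$ is the inverse of $s\mapsto\int_0^sf(x+W(u))^{-2}du$. Brownian motion spends no time at a given point, so this expression is almost surely continuous at any given $x$. As $f$ is bounded, the diffusion is Feller. It does not hit $0$ when $x\ne0$. By the formula for the Brownian Green function, the expected time it spends in a Borel set $B$ is at most
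\begin{equation}\label{e:green}
C_d\,(\inf f)^{-2}\,|B|^{2/d}.
\end{equation}

A \emph{co-adapted coupling} is a pair $(X,Y)$ of such diffusions, each of which has the Markov property in the joint filtration. In this filtration, $X$ and $Y$ are continuous martingales with bracket densities $f(X)^2I$ and $f(Y)^2I$.

\begin{proposition}\label{p:apart}
Let $d\ge3$. There are a function $f$, bounded, bounded away from zero and smooth outside the origin, and constants $c,t_*>0$, such that every co-adapted coupling started at $(x,-x)$ with $0<|x|\le1/2$ satisfies $\E|Y(t_*)-X(t_*)|^2\ge c$.
\end{proposition}

\begin{proof}
Choose a smooth positive $\Z^d$-periodic function $F$ such that $F^{-2}$ has mean $1$ and $F^{-1}$ has mean $\eps\le1/14$. It suffices to concentrate most of the integral of $F^{-2}$ on a small set. Note that $\min F\le1\le\max F$. The functions
\[
q_1=F^{-1}-\eps F^{-2},\qquad q_2=1-F^{-2}
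\]
have mean zero. Our $f$ will take its values in $[\min F,\max F]$, and the constants $C_1,C_2,C_3$ will depend only on $F$ and $d$.

\emph{Step 1: a test function.} For a pair $(x,y)$, write $z=y-x$ and $R^2=|x|^2+|y|^2$, and put
\[
V=R^{3/2}|z|^{-1/2},\qquad\omega=\tfrac18R^{3/2}|z|^{-5/2},\qquad g=14f(x)f(y)-f(x)^2-f(y)^2+\tfrac34 .
\]
Consider a co-adapted coupling. By the Kunita--Watanabe inequality, the bracket density $D$ of $Z=Y-X$ satisfies
\[
(f(X)-f(Y))^2I\le D\le(f(X)+f(Y))^2I .
\]
The Hessian of $|z|^{-1/2}$ has the radial eigenvalue $\frac34|z|^{-5/2}$, and the eigenvalue $-\frac12|z|^{-5/2}$ with multiplicity $d-1\ge2$. Hence $\frac12R^{3/2}\tr(D\nabla^2|z|^{-1/2})\le\omega\,(g-\frac34)$. The other terms in It\^o's formula for $V$ are at most $C_1\omega|z|/R$, since $|z|\le2R$. So, while $Z\ne0$, the drift of $V(X,Y)$ is at most
\begin{equation}\label{e:driftV}
\omega g+\omega\Big(C_1\frac{|z|}R-\frac34\Big)\le\omega g+\frac{C_2}R .
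\end{equation}
Let $\tau_1$ be the exit time of $X$ from the unit ball. It\^o's formula for $|X|^2$ and $|X|$ gives
\[
\E\tau_1\le C_3,\qquad\E\int_0^{\tau_1}\frac{dt}{|X(t)|}\le C_3 .
\]
Fix $\delta>0$ with $\sqrt\delta\,(3+C_2C_3)\le1/2$. Let $\tau\le\tau_1$ be the exit time of the pair from
\[
\Omega=\{0<R<1,\ |z|>\delta R^3\}.
\]
The starting points of the proposition lie in $\Omega$ and satisfy $V\le1$.

\emph{Step 2: the cubes.} Subdivide each shell $\{2^{-j-1}\le|x|_\infty\le2^{-j}\}$, $j\ge0$, into finitely many cubes, and list their interiors as $Q_1,Q_2,\dots$. Take them so small that $\operatorname{diam}Q_n\le\delta\dist(0,Q_n)^3$. The two points of a pair in $\Omega$ then never lie in the same $Q_n$. Moreover, $\omega$ is bounded by some $\omega_n$ on the pairs of $\Omega$ that have a point in $Q_n$.

Choose $\psi_n,\chi_n\in C_c^\infty(Q_n)$ with values in $[0,1]$, and with $\chi_n=1$ on the support of $\psi_n$. For scales $s_n>0$ to be fixed, set
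\[
f(x)=1+\sum_n\chi_n(x)\big(F(x/s_n)-1\big),\qquad\Psi=\sum_n\psi_n,\qquad\Psi_n=\sum_{i<n}\psi_i .
\]
This $f$ is smooth outside the origin and has the announced range. Since $1-\Psi(x)\Psi(y)\le(1-\Psi(x))+(1-\Psi(y))$, the bound \eqref{e:green} gives
\begin{equation}\label{e:layers}
\E\int_0^\tau\omega|g|\,\big(1-\Psi(X)\Psi(Y)\big)\,dt\le C\sum_n\omega_n\,\big|Q_n\cap\{\psi_n<1\}\big|^{2/d},
\end{equation}
with $C$ depending only on $F$ and $d$. We choose the $\psi_n$ so that the right-hand side is at most $1$.

\emph{Step 3: the scales.} Let $\Theta\in C_c^\infty(\R^{2d})$, and let $q$ be smooth and periodic with mean zero. Solve $\Delta H=2q$ with $H$ periodic. The drift of $s^2\Theta(X,Y)H(X/s)$ is $\Theta f(X)^2q(X/s)+O(s)$. Hence, for $s\le1$ and every stopping time $\tau'\le\tau$,
\begin{equation}\label{e:average}
\Big|\E\int_0^{\tau'}\Theta(X,Y)f(X)^2q(X/s)\,dt\Big|\le C(\Theta,q,F)\,s ,
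\end{equation}
uniformly over the scales $s_n$, the couplings and the starting points.

For $u\ge0$ we have $14\eps u-1-u^2\le-3/4$. Therefore, for $x$ in the support of $\psi_n$,
\[
g\le14f(y)(f(x)-\eps)-(f(x)^2-1)=f(x)^2\big(14f(y)\,q_1(x/s_n)-q_2(x/s_n)\big).
\]
The functions $\omega\,\psi_n(x)\Psi_n(y)f(y)$ and $\omega\,\psi_n(x)\Psi_n(y)$ belong to $C_c^\infty(\R^{2d})$, and involve only the scales $s_1,\dots,s_{n-1}$. By \eqref{e:average}, we can choose the $s_n$ one after the other so that, for all couplings and all $\tau'\le\tau$,
\[
\E\int_0^{\tau'}\omega g\,\big(\psi_n(X)\Psi_n(Y)+\Psi_n(X)\psi_n(Y)\big)\,dt\le2^{-n}.
\]
The second product is treated by exchanging $X$ and $Y$. On $\Omega$, the factors in parentheses sum over $n$ to $\Psi(X)\Psi(Y)$.

\emph{Step 4: conclusion.} Let $\tau'$ be the minimum of $\tau$ and the first time at which $R\le r$. Before $\tau'$, the functions $\omega$, $V$ and $\nabla V$ are bounded, so we may sum over $n$ and take expectations in It\^o's formula. With \eqref{e:driftV} and \eqref{e:layers}, we get $\E V(\tau')\le3+C_2C_3$. Since $X$ does not hit $0$, Fatou's lemma gives the same bound at $\tau$ when $r\to0$.

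On $\{|z|=\delta R^3\}$ we have $V=\delta^{-1/2}$. With probability at least $1/2$, the pair therefore leaves $\Omega$ with $R=1$ and $|Z(\tau)|\ge\delta$. Put $t_*=4C_3$, so that $\P(\tau>t_*)\le1/4$. As $|Z|^2$ is a submartingale, $\E|Z(t_*)|^2\ge\E|Z(t_*\wedge\tau)|^2\ge\delta^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noflow}]
Take $f$ from Proposition \ref{p:apart}. Suppose that a Feller semigroup on $(\R^d)^2$ has the required marginals and preserves the diagonal. The associated process is a co-adapted coupling. As its starting point $(x,-x)$ tends to $(0,0)$, the Feller property shows that $Y(t_*)-X(t_*)$ tends to $0$ in law. The fourth moments are bounded, so $\E|Y(t_*)-X(t_*)|^2\to0$. This contradicts Proposition \ref{p:apart}.
\end{proof}

\section{Proof of Theorem \ref{th:order}}\label{s:order}

The vectors $e_i$ are obtained from the fluctuations of an ordered coupling at small times. Conversely, we smooth these vectors to get ordered flows of strong solutions, and pass to the limit. The implication (ii) $\Rightarrow$ (i) is immediate, by continuity of paths.

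\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Let $E\subset\R$ be finite, and take an ordered coupling with starting points in $E^d$. Put $\xi_i^x(t)=(X_i^x(t)-x_i)/\sqrt t$. These variables are bounded in $L^4$ for $t\le1$, and $\E[\xi_i^x\xi_j^x]\to a_{ij}(x)$ as $t\to0$.

Suppose that $x\le y$ and $x_i=y_i$. Then $\xi_i^y-\xi_i^x$ is non-negative, with mean $\sqrt t\,(b_i(y)-b_i(x)+o(1))$. This proves the condition on $b$, since $E$ is arbitrary. It also shows that $\xi_i^y-\xi_i^x\to0$ in $L^1$, hence in $L^2$. By comparison with $x\vee y$, this convergence holds whenever $x_i=y_i$.

Along a sequence $t\to0$, the Gram matrix of the $\xi_i^x$ in $L^2$ converges. Its limit is the Gram matrix of a family of vectors, in which the vector of index $(x,i)$ depends only on $i$ and $x_i$. We thus have a positive semi-definite kernel $k_E$ on $\{1,\dots,d\}\times E$ with $k_E((i,x_i),(j,x_j))=a_{ij}(x)$ for all $x\in E^d$. These kernels are uniformly bounded. By Tychonoff's theorem, they have a pointwise cluster point as $E$ increases to $\R$. It is a positive semi-definite kernel on $\{1,\dots,d\}\times\R$, and its Hilbert space representation gives the maps $e_i$.
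\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
Take $\chi\in C_c^\infty(-1,1)$, non-negative, with $\sum_{l\in\Z}\chi(\cdot-l)=1$. Enlarge $\mathcal H$ by orthonormal vectors $u_1,\dots,u_d$ orthogonal to it, and set
\begin{gather*}
\bar e_i^N(s)=\sum_l\chi(Ns-l)\,e_i(l/N),\qquad\alpha_i^N(s)=\frac1N+\sum_l\chi(Ns-l)\,|e_i(l/N)|^2,\\
e_i^N=\bar e_i^N+\big(\alpha_i^N-|\bar e_i^N|^2\big)^{1/2}u_i .
\end{gather*}
By convexity, the expression under the square root is at least $1/N$. So the $e_i^N$ are bounded and Lipschitz, with values in a separable subspace. The number $a_{ij}^N(x)=\langle e_i^N(x_i),e_j^N(x_j)\rangle$ is an average of values of $a_{ij}$ within distance $2/N$ of $x$, plus $1/N$ if $i=j$. Thus $a^N\to a$ boundedly and locally uniformly. Let $b^N$ be mollifications of $b$ by non-negative kernels. They converge to $b$ in the same way, and keep its monotonicity property.

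With a cylindrical Brownian motion $W$, let $X^{N,x}$ solve
\[
dX_i=\langle e_i^N(X_i),dW\rangle+b_i^N(X)\,dt,\qquad X(0)=x .
\]
The coefficients are bounded and Lipschitz, so these solutions define a flow $(P_t^{N,(n)})$. It preserves the order. Indeed, let $X,Y$ be the solutions from $x\le y$, and $Z=X-Y$. When $Z_i>0$,
\[
b_i^N(X)\le b_i^N(X\vee Y)\le b_i^N(Y)+C_N|Z^+|,\qquad|e_i^N(X_i)-e_i^N(Y_i)|\le C_NZ_i^+ .
\]
It\^o's formula for $|Z^+|^2$ and Gronwall's lemma then give $Z^+=0$.

We use the following stability theorem \cite[Theorem 11.1.4]{SV}: if uniformly bounded continuous coefficients converge locally uniformly, the starting points converge, and the limiting martingale problem is well posed, then the laws of the solutions converge weakly. It implies that $P_t^{N,(1)}(x,\cdot)\to P_t(x,\cdot)$. By uniform integrability, it also implies that the continuous functions $m_t^N(x)=\sum_i\E X_i^{N,x}(t)$ converge locally uniformly. They are therefore equicontinuous, for each $t$. Preservation of the order and boundedness of the coefficients give
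\begin{gather*}
\E|X^{N,x}(t)-X^{N,y}(t)|\le m_t^N(x\vee y)-m_t^N(x\wedge y),\\
\E|X^{N,x}(t)-X^{N,x}(s)|\le C\big(|t-s|^{1/2}+|t-s|\big),
\end{gather*}
with $C$ independent of $N$ and $x$.

So, for bounded Lipschitz $F$, the functions $(t,\bx)\mapsto P_t^{N,(n)}F(\bx)$ are equicontinuous, and the laws are tight for bounded $(t,\bx)$. The Arzel\`a--Ascoli theorem and a diagonal extraction give Markov kernels $P_t^{(n)}$ such that, along a subsequence, $P_t^{N,(n)}F\to P_t^{(n)}F$ locally uniformly, for all $n$ and all such $F$. Together with tightness, this carries the semigroup property to the limit. Consistency passes to the limit, and so does preservation of the order, which is a closed relation. The limits $P_t^{(n)}F$ are continuous. The second displayed bound, with $s=0$, gives the remaining parts of the Feller property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:plane}]
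Let $n>r^{-2}$ be a power of two, and let $(h_{kl})$ be an $n\times n$ Hadamard matrix, that is, a matrix of signs with orthogonal columns. Choose $\rho\in C_c^\infty(\R^2)$ with $|\rho|\le r$ and $\rho(k,l)=rh_{kl}$ for $1\le k,l\le n$. The diffusion is stochastically monotone by the criterion of \cite{HP,CW} recalled in the introduction. If (iii) held, the vectors $e_1(k)$ and $e_2(l)$ would have norm $1$, and
\[
rn^2=\sum_k\Big\langle e_1(k),\sum_lh_{kl}\,e_2(l)\Big\rangle\le\sqrt n\,\Big(\sum_k\Big|\sum_lh_{kl}\,e_2(l)\Big|^2\Big)^{1/2}=n^{3/2}.
\]
This contradicts $n>r^{-2}$, so (i) fails by Theorem \ref{th:order}.
\end{proof}

\end{document}
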